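\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{{\rm G}}
\newcommand{\X}{{\rm X}}
\newcommand{\height}{{\rm H}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Approximation from a single place]{Khintchine's theorem on homogeneous varieties from a single place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Khintchine-type theorems of Ghosh, Gorodnik and Nevo for homogeneous varieties of almost simple groups over number fields, in their full generality. It uses neither spherical functions nor a mean ergodic theorem. We show that it is enough to let the group act at one place. There the result follows by applying the definition of the integrability exponent to the matrix coefficient of two explicit functions. The Jarn\'ik-type theorem is then obtained by mass transference.
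\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be a positive nonincreasing function. By Khintchine's theorem, the inequality $\|x-p/q\|\le\psi(q)/q$ has infinitely many solutions for almost every $x\in\R^d$ as soon as $\sum_q\psi(q)^d$ diverges. When the series converges, Jarn\'ik's theorem gives the Hausdorff dimension of the set of such $x$. Lang \cite[p.~189]{Lang} asked for results of this kind in which both $x$ and its rational approximants lie on a homogeneous variety. Ghosh, Gorodnik and Nevo \cite{GGN2} obtained them for almost simple groups, with exponents that are sharp in a number of cases. Their proof depends on the adelic mean ergodic theorems of \cite{GGN1}, which in turn depend on estimates for spherical functions at all places. The purpose of this note is to prove the same theorems directly.

\vspace{0.2cm}

We begin with the setting of \cite{GGN2}. Let $K$ be a number field and $V_K$ its set of places. For a finite place $v$, let $O_v$ be the valuation ring of $K_v$ and $q_v=|\varpi_v|_v^{-1}$ the order of the residue field, where $\varpi_v$ is a uniformizer. At infinite places $|\cdot|_v$ is the usual absolute value. Put $r_v=2$ if $v$ is complex and $r_v=1$ otherwise. For vectors, and likewise for matrices, we write
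$$
\|x\|_v=\max_i|x_i|_v,\qquad \height(z)=\prod_{v\in V_K}\max(1,\|z\|_v).
$$

Throughout, $\G\subset{\rm GL}_n$ is a connected almost simple $K$-group, and $\X\subset\mathbb A^n$ is a quasi-affine $K$-variety on which the linear action of $\G$ is transitive. This includes $\X=\G$, acted on by left multiplication. We fix $S\subset V_K$ and set
$$
T=V_K\setminus S.
$$
Let $X_S$ be the set of $x\in\prod_{v\in S}\X(K_v)$ with $\|x_v\|_v\le1$ for almost all $v$. A subset of $X_S$ is \emph{bounded} if the norms $\|x_v\|_v$ are uniformly bounded on it. The letter $S'$ always denotes a finite subset of $S$ containing all infinite places of $S$, and $X_{S,S'}\subset X_S$ is defined by the conditions $\|x_v\|_v\le1$, $v\in S\setminus S'$. Null sets refer to Haar measure on $G_S$ and to local analytic coordinates on $X_{S'}$.

Let $\Psi=(\psi_v)_{v\in S}$ consist of nonincreasing functions $\R^+\to(0,1]$, almost all equal to $1$, and put $\psi_S=\prod_{v\in S}\psi_v^{r_v}$. For $Z\subset\X(K)$, the set $\cW(X_S,Z,\Psi)$ consists of those $x\in X_S$ for which
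$$
\|x_v-z\|_v\le\psi_v(\height(z)),\qquad v\in S,
$$
has infinitely many solutions $z\in Z$. The same notation is used with $S'$ in place of $S$.

Two kinds of exponents enter the theorems. The first is
$$
\fa_{S,S'}(\X)=\sup_D\,\limsup_{h\to\infty}\frac{\log|\{z\in\X(K)\cap D:\ \height(z)\le h\}|}{\log h}<\infty,
$$
with $D$ ranging over the bounded subsets of $X_{S,S'}$. Letting $D$ range over all bounded subsets of $X_S$ defines $\fa_S(\X)$.

For the second, let $U_v$ be the maximal compact subgroup of $G_v=\G(K_v)$ chosen in \cite[\S3]{GGN1}; it equals $\G(O_v)$ for almost all $v$. Let $\pi$ be the representation of $G_{V_K}$ on $L^2(G_{V_K}/\G(K))$. An \emph{automorphic character} is a continuous unitary character of $G_{V_K}$ trivial on $\G(K)$, and $L^2_{00}$ is the orthogonal complement of these characters. The \emph{integrability exponent} $\fq_v(\G)$ is the infimum of all $q>0$ such that $\langle\pi(\cdot)w,w\rangle\in L^q(G_v)$ for every $U_v$-invariant $w\in L^2_{00}$. It is finite \cite{Clozel}. Finally,\footnote{In the arXiv version of \cite{GGN2} the numerator in $\sigma_T$ is the cardinality itself, without a logarithm. That reading can only increase $\sigma_T$, so it is covered by the statements below.}
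\begin{gather*}
\sigma_T=\limsup_{t\to\infty}\frac{\log\big(1+|\{v\in T\text{ finite}:\ q_v\le t\}|\big)}{\log t},\\
\fq_T(\G)=(1+\sigma_T)\sup_{v\in T}\fq_v(\G).
\end{gather*}

The following are Theorems 1.5, 1.6 and 1.7 in the arXiv version of \cite{GGN2}.

\begin{Theorem}\label{th:group}
Assume that $\G$ is simply connected. If
$$
\sum_{z\in\G(K)\cap D}\psi_S(\height(z))^\alpha=\infty
$$
for some bounded $D\subset G_S$ and some $\alpha>\frac12\fq_T(\G)\dim\G$, then almost every point of $G_S$ belongs to $\cW(G_S,\G(K),\Psi)$.
\end{Theorem}

\begin{Theorem}\label{th:variety}
Let $Z=X_{S,S'}\cap\X(K)$ and $\Psi=(\psi_v)_{v\in S'}$. Assume that
\begin{equation}\label{eq:div}
\sum_{z\in\X(K)\cap D}\psi_{S'}(\height(z))^\alpha=\infty
\end{equation}
for some bounded $D\subset X_{S,S'}$ and some
\begin{equation}\label{eq:alpha}
\alpha>\frac{\fa_{S,S'}(\X)}{\fa_S(\G)}\,\frac{\fq_T(\G)}2\,\dim\X .
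\end{equation}
Then the closure $\overline Z$ of $Z$ in $X_{S'}$ is open, and almost every point of $\overline Z$ belongs to $\cW(X_{S'},Z,\Psi)$.
\end{Theorem}

\begin{Theorem}\label{th:jarnik}
Let $Z$ be as above, and let all $\psi_v$, $v\in S'$, equal one function $\psi$. Assume that $\sum_{z\in\X(K)\cap D}\psi(\height(z))^\alpha=\infty$ for some bounded $D\subset X_{S,S'}$ and some $0<\alpha<\sum_{v\in S'}r_v\dim\X$. Then $\overline Z$ is open in $X_{S'}$, and in every nonempty open subset of $\overline Z$ the set $\cW(X_{S'},Z,\psi)$ has Hausdorff dimension at least
$$
\frac{2\,\fa_S(\G)}{\fa_{S,S'}(\X)\,\fq_T(\G)}\,\alpha .
$$
\end{Theorem}

We derive these from a statement involving only one place of $T$. Let $m_v$ be a Haar measure on $G_v$, and put
$$
\fb_v(\G)=\liminf_{h\to\infty}\frac{\log m_v(\{g\in G_v:\ \|g\|_v\le h\})}{\log h}.
$$

\begin{Theorem}\label{th:one}
Theorem \ref{th:variety} remains true if \eqref{eq:alpha} is replaced by the assumption that, for at least one $v\in T$,
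\begin{equation}\label{eq:one}
\fa_{S,S'}(\X)\,\fq_v(\G)\dim\X<2\alpha\,\fb_v(\G).
\end{equation}
\end{Theorem}

Three observations make the proof short.
\begin{enumerate}
\item[(i)] We have $\fa_S(\G)\le(1+\sigma_T)\sup_{v\in T}\fb_v(\G)$ (Proposition \ref{p:count}). Thus the factor $1+\sigma_T$ in $\fq_T(\G)$ already pays for discarding all places of $T$ but one, and \eqref{eq:alpha} implies \eqref{eq:one}. No spectral estimate uniform in $v$ is needed.
\item[(ii)] A positive measure set of non-approximable points makes a matrix coefficient vanish on a large ball in $G_v$. The $L^2_{00}$-part of this coefficient must then be large on the ball, and this contradicts its integrability.
\item[(iii)] For our test functions every automorphic character contributes a nonnegative amount. So the characters need not be classified or counted, and groups that are not simply connected require no extra work.
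\end{enumerate}

The passage from approximation on $\X$ to shrinking targets in $G_{V_K}/\G(K)$ is the duality principle of \cite{GGN1}; we reprove the case we need. Bounding the set of points that miss a target by an $L^2$ estimate also goes back to \cite{GGN1}. General forms of that argument are in \cite{GGN3} and in the work of Ghosh and Kelmer \cite{GK}, where a mean ergodic theorem is the input. The use of the closed graph theorem for matrix coefficients is classical (see \cite{Cowling,Nevo}). Estimating a height integral as an Euler product is familiar from \cite{STT,GMO}. We have not seen the reduction (i) or the positivity argument (iii) used for this problem before.

No result of \cite{GGN1} or \cite{GGN2} is used in the proofs. Theorem \ref{th:variety} requires only the closed graph theorem and the structure theory recalled in Section \ref{sec:notation}. As in \cite{GGN2}, Theorem \ref{th:group} also uses strong approximation, and Theorem \ref{th:jarnik} is deduced from Theorem \ref{th:variety} by the mass transference principle. We claim no novelty for this last deduction.

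\section{Notation}\label{sec:notation}

We abbreviate $\Gamma=\G(K)$, $d=\dim\X$, $\fb_v=\fb_v(\G)$ and $\fq_v=\fq_v(\G)$. The group $\Gamma$ is a lattice in $G_{V_K}$ \cite[\S5.3]{PR}. For $R\subset V_K$ let $m_R$ be the product of the measures $m_v$, $v\in R$. We normalize them so that $m_v(U_v)=1$ for finite $v$ and so that $m=m_{V_K}$ induces a probability measure on $\Upsilon=G_{V_K}/\Gamma$. Each $G_v$ is viewed as a subgroup of $G_{V_K}$.

\subsection*{Norms}
Let $N_v(g)$ be the operator norm of $g\in G_v$ with respect to $\|\cdot\|_v$, and put
$$
N(g)=\prod_vN_v(g_v),\qquad B_v(h)=\{g\in G_v:\ N_v(g)\le h\}.
$$
We have $N_v(g)=\|g\|_v$ at finite places and $N_v(g)\asymp\|g\|_v$ at infinite ones, so $\fb_v$ may be computed with the balls $B_v(h)$. Since $\det=1$ on $\G$, we have $N_v\ge1$, and bounded subsets of $G_S$ are relatively compact. The function $N$ is submultiplicative and bounded on compact sets. For $\gamma\in\Gamma$ and $x\in\X(K)$,
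$$
N(\gamma)\ll\height(\gamma),\qquad \height(\gamma x)\le N(\gamma)\height(x).
$$

\subsection*{The Cartan decomposition}
For infinite $v$ put $\varpi_v=1/2$ and $q_v=2^{r_v}$. Let $\Lambda_v$ be the cocharacter lattice of a maximal $K_v$-split torus of $\G$. For $\lambda\in\Lambda_v$ set
$$
a_\lambda=\lambda(\varpi_v),\qquad \ell(\lambda)=\sum_\beta\max(0,\langle\beta,\lambda\rangle),
$$
where $\beta$ runs over the roots of the torus, with multiplicity. A cocharacter is determined by the integers $\langle\beta,\lambda\rangle$, and these are at most $\ell(\lambda)$ in absolute value. Hence $\ell(\lambda)\ge1$ for $\lambda\ne0$, and at most $(2k+1)^{\dim\G}$ cocharacters have $\ell(\lambda)=k$.

We use the Cartan decomposition in the following standard form. For a suitable choice of the torus, there are a compact neighbourhood $C_v$ of the identity in $G_v$ and a constant $c_v\ge1$ such that
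\begin{equation}\label{eq:cartan}
G_v=\bigcup_{\lambda\in\Lambda_v}C_va_\lambda C_v,\qquad
c_v^{-1}q_v^{\ell(\lambda)}\le m_v(C_va_\lambda C_v)\le c_v\,q_v^{\ell(\lambda)}.
\end{equation}
\emph{For almost all $v$ one can take $C_v=\G(O_v)$, with $c_v$ independent of $v$.} See \cite[Ch.~I, \S5]{Helgason} for infinite places, and \cite[\S\S3.3, 3.9]{Tits} and \cite[\S I.1]{Wald} for finite ones. The uniformity comes from Macdonald's volume formula (\cite[\S3.2]{Mac}, see also \cite{Cass}). At an unramified place with $\G(O_v)$ hyperspecial, it gives the volume as $q_v^{\ell(\lambda)}$ times a number between $1$ and the order of the Weyl group.

\subsection*{Commutator subgroups}
Let $G_v^+$ be the subgroup of $G_v$ generated by commutators. Every character of $G_v$ is trivial on it, and it is open because the Lie algebra of $\G$ is perfect. It also has finite index. Indeed, $C_v$ has finite image in $G_v/G_v^+$. So does the finitely generated group $\{a_\lambda\}$, since the product of the Weyl conjugates of $a_\lambda$ is the identity. Consequently there is $c=c(v)$ such that, for all $h$,
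\begin{equation}\label{eq:index}
m_v(B_v(h))\ll m_v(G_v^+\cap B_v(ch)).
\end{equation}

\subsection*{Orbit maps}
For $x\in\X(K_v)$ the map $g\mapsto gx$ is a submersion $G_v\to\X(K_v)$, so in local coordinates it is a projection. Therefore the orbits of open subgroups are open, and a subset of positive measure in such an orbit has a preimage of positive measure in the subgroup. Moreover, for any compact neighbourhood $\Omega_v$ of the identity,
\begin{equation}\label{eq:tube}
m_v(\{y\in\Omega_v:\ \|yx-x\|_v\le\epsilon\})\gg\epsilon^{r_vd},\qquad 0<\epsilon\le1.
\end{equation}

\section{Group varieties}\label{sec:group}

We first compare the growth of rational points on $\G$ with volume growth at individual places.

\begin{Prop}\label{p:count}
If $\G$ is isotropic over $K_v$, then $\fb_v>0$. Moreover,
$$
\fa_S(\G)\le(1+\sigma_T)\sup_{v\in T}\fb_v .
$$
\end{Prop}

\begin{proof}
Let $0\ne\lambda\in\Lambda_v$. Then $a_\lambda$ has an eigenvalue of absolute value greater than one, so $N_v(a_\lambda)>1$. The ball $B_v(h)$ contains $C_va_{k\lambda}C_v$ for some integer $k=\log h/\log N_v(a_\lambda)+O(1)$. By \eqref{eq:cartan} its volume is $\gg q_v^{k\ell(\lambda)}$. Letting $h\to\infty$ gives
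\begin{equation}\label{eq:local}
q_v^{\ell(\lambda)}\le N_v(a_\lambda)^{\fb_v},
\end{equation}
which proves the first assertion.

Now take any $b>\sup_{v\in T}\fb_v$ and $\tau>\sigma_T$, and put $s=(1+\tau)b$. On $C_va_\lambda C_v$ we have $N_v\asymp_v N_v(a_\lambda)$, with equality if $C_v=\G(O_v)$. By \eqref{eq:cartan} and \eqref{eq:local}, for every $v\in T$,
$$
\int_{G_v}N_v^{-s}\,dm_v\ll_v\sum_{\lambda\in\Lambda_v}q_v^{-\tau\ell(\lambda)}<\infty .
$$
For almost all $v$ the term $\lambda=0$ contributes exactly $1$, so that
$$
\int_{G_v}N_v^{-s}\,dm_v\le1+c_v\sum_{k\ge1}(2k+1)^{\dim\G}q_v^{-\tau k}=1+O(q_v^{-\tau})
$$
uniformly in $v$. Since $\tau>\sigma_T$, the series $\sum_{v\in T}q_v^{-\tau}$ converges. Hence $\int_{G_T}N^{-s}\,dm_T<\infty$.

Let $D\subset G_S$ be bounded. Choose a compact neighbourhood $\mathcal O$ of the identity in $G_{V_K}$ whose translates $\mathcal O\gamma$, $\gamma\in\Gamma$, are disjoint. For $\gamma\in\Gamma\cap D$ they lie in $G_T\times D'$ for a fixed compact set $D'$, and the $G_T$-component of any $g\in\mathcal O\gamma$ satisfies $N(g_T)\ll\height(\gamma)$. Therefore
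$$
\sum_{\gamma\in\Gamma\cap D}\height(\gamma)^{-s}\ll m_S(D')\int_{G_T}N^{-s}\,dm_T<\infty .
$$
Thus $\fa_S(\G)\le(1+\tau)b$, and the proposition follows.
\end{proof}

\section{Homogeneous varieties}\label{sec:variety}

Let
$$
Z=X_{S,S'}\cap\X(K),\qquad G^+=\prod_{u\in S'}G_u^+,\qquad Y=G^+Z\subset X_{S'} .
$$
All $G^+$-orbits in $X_{S'}$ are open, so $Y$ is both open and closed. The next proposition is the core of the argument.

\begin{Prop}\label{p:main}
Let $v\in T$ and $\kappa\ge0$ satisfy $\kappa\,\fq_v<2\fb_v$. Let $h_j\to\infty$, and let $\epsilon_{j,u}\in(0,1]$, $u\in S'$, satisfy
$$
\prod_{u\in S'}\epsilon_{j,u}^{r_ud}\ge h_j^{-\kappa}.
$$
Then for almost every $x\in Y$ there are infinitely many $j$ for which the system
\begin{equation}\label{eq:system}
z\in Z,\qquad \height(z)\le h_j,\qquad \|x_u-z\|_u\le\epsilon_{j,u}\quad(u\in S')
\end{equation}
has a solution.
\end{Prop}

\begin{proof}
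Suppose not. Since $Z$ is countable, there are $x^0\in Z$, an index $j_0$, and a bounded measurable set $E\subset G^+$ of positive measure such that \eqref{eq:system} has no solution when $x\in Ex^0$ and $j\ge j_0$. Below, $j\ge j_0$, and implied constants do not depend on $j$.

Choose a compact neighbourhood $\Omega$ of the identity in $G^+$ containing $E\cup E^{-1}$, and let $c_1\ge1$ bound $N$ on $\Omega$. Put
$$
A_j=\{y\in\Omega:\ \|y_ux^0-x^0\|_u\le\epsilon_{j,u}/c_1\text{ for all }u\in S'\}.
$$
By \eqref{eq:tube},
\begin{equation}\label{eq:target}
m_{S'}(A_j)\gg h_j^{-\kappa}.
\end{equation}
Let $W=\prod_{u\notin S'}W_u$ be a compact neighbourhood of the identity in $G_{V_K\setminus S'}$ such that $U_vW_v=W_v$, and $W_u=\G(O_u)$ for all finite $u\ne v$. For measurable $A\subset\Omega$ define
$$
f_A(g\Gamma)=\sum_{\gamma\in\Gamma}1_{W\times A}(g\gamma).
$$
This function is $U_v$-invariant. As $\Gamma$ is discrete, it is bounded independently of $A$, and so $\|f_A\|_2^2\ll m_{S'}(A)$. We consider the matrix coefficient of
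$$
\phi_j=f_{A_j}\qquad\text{and}\qquad w=f_{E^{-1}} .
$$

\emph{Step 1: the coefficient vanishes on a large ball.} Let $b\in G_v$ and suppose that $\langle\pi(b)\phi_j,w\rangle\ne0$. Then the images of $bW\times A_j$ and $W\times E^{-1}$ in $\Upsilon$ meet, so there exists
$$
\gamma\in\Gamma\cap\big(W^{-1}bW\times EA_j\big).
$$
Put $z=\gamma x^0$. For $u\in S\setminus S'$ we have $\gamma\in\G(O_u)$, and hence $z\in Z$. Also $\height(z)\le N(\gamma)\height(x^0)\le c_2N_v(b)$, with $c_2$ independent of $b$ and $j$. Write the $S'$-component of $\gamma$ as $gy$, with $g\in E$ and $y\in A_j$. Then
$$
\|g_ux^0-z\|_u\le N_u(g_u)\,\|x^0-y_ux^0\|_u\le\epsilon_{j,u},\qquad u\in S'.
$$
By the choice of $E$ this forces $\height(z)>h_j$. We conclude that
\begin{equation}\label{eq:vanish}
\langle\pi(b)\phi_j,w\rangle=0\qquad\text{for all }b\in B_v(h_j/c_2).
\end{equation}

\emph{Step 2: the characters contribute positively.} The automorphic characters $\chi$ form an orthonormal family in $L^2(\Upsilon)$. Each is trivial on $G^+$, so unfolding gives
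$$
\langle f_A,\chi\rangle=m_{S'}(A)\,I(\chi),\qquad I(\chi)=\int_W\overline\chi\,dm_{V_K\setminus S'} .
$$
Each is also fixed by $\pi(b)$ for $b\in G_v^+$. Let $\phi_j^0$ and $w^0$ be the projections of $\phi_j$ and $w$ to $L^2_{00}$; they are again $U_v$-invariant. For $b\in G_v^+$ we obtain
$$
\langle\pi(b)\phi_j,w\rangle=\langle\pi(b)\phi_j^0,w^0\rangle+m_{S'}(A_j)\,m_{S'}(E^{-1})\sum_\chi|I(\chi)|^2 .
$$
The sum is at least $I(1)^2>0$. Together with \eqref{eq:vanish} this gives
\begin{equation}\label{eq:large}
|\langle\pi(b)\phi_j^0,w^0\rangle|\gg m_{S'}(A_j)\qquad\text{for all }b\in G_v^+\cap B_v(h_j/c_2),
\end{equation}
uniformly in $b$.

\emph{Step 3: integrability.} Fix $q>\fq_v$ with $\kappa q<2\fb_v$. Matrix coefficients are bounded, so by the definition of $\fq_v$ and polarization, the linear map
$$
\phi\longmapsto\langle\pi(\cdot)\phi,w^0\rangle
$$
sends the Hilbert space of $U_v$-invariant vectors in $L^2_{00}$ into $L^q(G_v)$. Its graph is closed, because convergence of vectors implies uniform convergence of coefficients. By the closed graph theorem (\cite[Th.~2.15]{Rudin}, which applies to $L^q$ for every $q>0$), it is bounded. Thus \eqref{eq:large} yields
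$$
m_{S'}(A_j)\;m_v\big(G_v^+\cap B_v(h_j/c_2)\big)^{1/q}\ll\|\phi_j^0\|_2\ll m_{S'}(A_j)^{1/2}.
$$
By \eqref{eq:index} and \eqref{eq:target}, it follows that
$$
m_v\big(B_v(h_j/(cc_2))\big)\ll m_{S'}(A_j)^{-q/2}\ll h_j^{\kappa q/2}.
$$
Hence $\fb_v\le\kappa q/2$, contrary to the choice of $q$.
\end{proof}

\subsection*{Proof of Theorem \ref{th:one}}
By \eqref{eq:div} the set $Z$ is infinite, so $d\ge1$. If $S'$ is empty there is nothing more to prove. Otherwise put $\delta=d\sum_{u\in S'}r_u$. By \eqref{eq:one} we can choose $a>\fa_{S,S'}(\X)$ and $\eta>0$ such that
$$
\kappa=ad/\alpha+\eta\delta\qquad\text{satisfies}\qquad\kappa\,\fq_v<2\fb_v .
$$
The series $\sum_{z\in\X(K)\cap D}\height(z)^{-a}$ converges, while \eqref{eq:div} diverges. So there is a sequence $1\le h_j\to\infty$ with $\psi_{S'}(h_j)^\alpha\ge h_j^{-a}$. Proposition \ref{p:main} then applies with
$$
\epsilon_{j,u}=\psi_u(h_j)\,h_j^{-\eta}.
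$$
For almost every $x\in Y$ it gives, for infinitely many $j$, points $z_j\in Z$ with $\height(z_j)\le h_j$ and
$$
\|x_u-z_j\|_u\le\psi_u(h_j)\,h_j^{-\eta}\le\psi_u(\height(z_j)),\qquad u\in S'.
$$
In particular $z_j\to x$. Thus $Z$ is dense in the open and closed set $Y$, that is, $\overline Z=Y$. If $x$ lies outside the countable set $Z$, infinitely many of the $z_j$ are distinct, and so $x\in\cW(X_{S'},Z,\Psi)$. \qed

\subsection*{Proof of Theorem \ref{th:variety}}
By \eqref{eq:alpha} and Proposition \ref{p:count},
$$
\fa_{S,S'}(\X)\,d\,(1+\sigma_T)\sup_{v\in T}\fq_v<2\alpha\,\fa_S(\G)\le2\alpha\,(1+\sigma_T)\sup_{v\in T}\fb_v .
$$
Cancelling $1+\sigma_T$, we see that \eqref{eq:one} holds for some $v\in T$. Now apply Theorem \ref{th:one}. \qed

\vspace{0.2cm}

For the other two theorems we must exclude a degenerate case. The argument is the usual one, and also appears in \cite{GGN2}.

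\begin{Lemma}\label{l:iso}
If $\X(K)\cap D$ is infinite for a bounded set $D\subset X_S$, then $\G$ is isotropic over $K_v$ for some $v\in T$.
\end{Lemma}

\begin{proof}
Suppose not. Then $T$ is finite, since $\G$ is quasi-split at almost all places \cite[Th.~6.7]{PR}. For $v\in T$ the group $G_v$ is compact by \eqref{eq:cartan}, and it has finitely many orbits on $\X(K_v)$ \cite[\S6.4]{PR}. So $\X(K_v)$ is compact. The height is therefore bounded on $\X(K)\cap D$, and this set is finite.
\end{proof}

\subsection*{Proof of Theorem \ref{th:group}}
Take $\X=\G$, and let $v\in T$ be given by Lemma \ref{l:iso}. Let $S'$ be so large that $D\subset G_{S,S'}$ and $\psi_u=1$ for $u\in S\setminus S'$. We have $\fa_{S,S'}(\G)\le\fa_S(\G)$. If $\fa_S(\G)>0$, then \eqref{eq:alpha} holds; otherwise \eqref{eq:one} holds at $v$, because $\fb_v>0$. In either case almost every point of $\overline Z$ lies in $\cW(G_{S'},Z,(\psi_u)_{u\in S'})$.

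Since $\G$ is simply connected and $G_v$ is noncompact, strong approximation \cite[Th.~7.12]{PR} says that $\Gamma$ is dense in $G_{V_K\setminus\{v\}}$. Hence $\overline Z=G_{S'}$. For $x\in G_{S,S'}$ and $z\in Z$, the inequalities $\|x_u-z\|_u\le1$, $u\in S\setminus S'$, hold automatically. So almost every point of $G_{S,S'}$ lies in $\cW(G_S,\Gamma,\Psi)$. These countably many sets $G_{S,S'}$ cover $G_S$. \qed

\section{Hausdorff dimension}\label{sec:h}

Let $\cH^s$ denote Hausdorff measure and $B(x,r)$ the closed ball. We use the following case of the mass transference principle of Beresnevich and Velani.

\begin{Theorem}[{\cite[Th.~3]{BV}}]\label{th:mtp}
Let $M$ be a compact metric space in which $\cH^\delta(B(x,r))\asymp r^\delta$ uniformly for small $r$. Let $0<s<\delta$, $x_i\in M$ and $r_i\to0$. If $\limsup B(x_i,r_i^{s/\delta})$ has full $\cH^\delta$-measure in $M$, then $\cH^s(\limsup B(x_i,r_i))=\infty$.
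\end{Theorem}

\subsection*{Proof of Theorem \ref{th:jarnik}}
Put $\fa=\fa_{S,S'}(\X)$ and $\delta=d\sum_{u\in S'}r_u$. By Lemma \ref{l:iso} and Proposition \ref{p:count}, $\fb_v>0$ for some $v\in T$. Theorem \ref{th:one}, applied with all $\psi_u=1$ and a large exponent, shows that $\overline Z=Y$ is open.

Given a nonempty open subset of $Y$, choose inside it a compact set $M$ which is the image of a product of closed balls in the spaces $K_u^d$ under an analytic chart. The chart is bi-Lipschitz on this product. Hence $M$ satisfies the assumption of Theorem \ref{th:mtp}, the measure $\cH^\delta$ on $M$ is comparable to the coordinate measure, and the boundary of $M$ is null.

We first check that $2\fb_v\le\fa\,\fq_v$ for every $v\in T$. Otherwise we could choose $\kappa>a>\fa$ with $\kappa\,\fq_v<2\fb_v$. Take $h_j=2^j$ and $\epsilon_{j,u}=2^{-j\kappa/\delta}$. The points of $M$ for which \eqref{eq:system} is solvable form a set of measure $O(2^{j(a-\kappa)})$. By the Borel--Cantelli lemma this contradicts Proposition \ref{p:main}. It follows that $\fa\,\fq_T(\G)>0$ and, by Proposition \ref{p:count}, that
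$$
s_0:=\frac{2\,\fa_S(\G)}{\fa\,\fq_T(\G)}\,\alpha\le\alpha<\delta .
$$

If $\psi$ does not tend to zero, every point of $Y$ is approximable and we are done. So assume that $\psi\to0$, and let $0<s<s_0$. For $\tilde\psi=\psi^{s/\delta}$ we have $\tilde\psi_{S'}=\psi^{s/d}$. Thus \eqref{eq:div} holds for $\tilde\psi$ with the exponent $\alpha d/s$, and this exponent satisfies \eqref{eq:alpha}. By Theorem \ref{th:variety}, almost every point of $M$ lies in $\cW(X_{S'},Z,\tilde\psi)$.

Only finitely many $z\in Z$ have height below a given bound. So for an interior point of $M$, all but finitely many of its approximants lie in $M$. Theorem \ref{th:mtp} therefore applies to the balls $B(z,\psi(\height(z)))$, $z\in Z\cap M$, and gives
$$
\cH^s\big(M\cap\cW(X_{S'},Z,\psi)\big)=\infty .
$$
Since $s<s_0$ was arbitrary, the dimension is at least $s_0$. \qed

\end{document}
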